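\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lat}{Lat}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}

\title{Lifting isomorphisms and constructing faithful filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maglione showed that isomorphisms of nilpotent groups are lifts of isomorphisms of graded Lie rings when the filter is finite, inertia-free and faithful, and left open how to construct such filters. We replace these hypotheses by a weaker condition that is necessary and sufficient. Under that condition we find all isomorphisms of finite $p$-groups inducing a given graded isomorphism, using a number of operations polynomial in the logarithm of the order and the size of the filter. We then prove that finitely many normal subgroups lie in a faithful, inertia-free filter if, and only if, they generate a distributive lattice, and we determine the Lie rings of these filters.
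\end{abstract}

\maketitle

\section{Introduction}

Wilson's filters \cite{W} extend Lazard's $N$-series \cite{Laz} by indexing subgroups with a commutative monoid. They can hold many characteristic subgroups at once and still produce a graded Lie ring. That ring may be too small or too large to describe the group. Maglione \cite{M} gave conditions that exclude both defects. We determine which conditions are needed and when they can be met.

\emph{All groups are nontrivial, finitely generated and nilpotent, and $M$ is a finitely generated commutative monoid in which $s+t=0$ forces $s=t=0$.} An \emph{$(M,G)$-filter} is a family $\phi=(\phi_s)_{s\in M}$ of normal subgroups of $G$ with
\[
[\phi_s,\phi_t]\le\phi_{s+t}\le\phi_s\cap\phi_t,\qquad \prod_{s\ne0}\phi_s=G,\qquad \bigcap_s\phi_s=1 .
\]
Put $\partial\phi_s=\prod_{t\neq0}\phi_{s+t}$. The \emph{layers} $L_s(\phi)=\phi_s/\partial\phi_s$ are the components of a graded Lie ring $L(\phi)$, whose bracket is induced by commutation \cite{W}. An isomorphism $\alpha:G\to H$ induces a graded isomorphism $\hat\alpha:L(\phi)\to L(\phi^\alpha)$.

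The main result of \cite[Theorems A and D]{M} is that $\alpha$ can be recovered as a \emph{lift} of $\hat\alpha$ if $\phi$ is finite, inertia-free and faithful. These terms are recalled in Section~\ref{sec:details}. We call $\phi$ \emph{spanning} if for every maximal subgroup $K$ of $G$ there is $s\in M$ with $\partial\phi_s\le K$ and $\phi_s\not\le K$.

\begin{thmalpha}\label{thm:A}
Let $\phi$ be an $(M,G)$-filter.
\begin{enumerate}
\item[$(i)$] The filter $\phi$ is spanning if, and only if, for every system of representatives, every isomorphism $\alpha:G\to H$ is a lift of $\hat\alpha$.
\item[$(ii)$] If $\phi$ is inertia-free, then it is finite and spanning.
\item[$(iii)$] Suppose that $G$ and $H$ are finite $p$-groups and $\phi$ is spanning. Given an $(M,H)$-filter $\psi$ and a graded isomorphism $\beta:L(\phi)\to L(\psi)$, one can decide in polynomial time whether some isomorphism $\alpha:G\to H$ has $\phi^\alpha=\psi$ and $\hat\alpha=\beta$, and compute the coset of all such $\alpha$.
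\end{enumerate}
\end{thmalpha}

Thus the words ``finite'' and ``faithful'' can be deleted from \cite[Theorem A]{M}, and ``inertia-free'' can be weakened to ``spanning''.

\subsection{Applications to group isomorphism}

An isomorphism test based on filters has to build a filter, compare Lie rings, and lift. Part $(i)$ of Theorem~\ref{thm:A} is elementary and, like the theorem it extends, leaves a search through all transversals. Part $(iii)$ removes that search, and so solves for $p$-groups the lifting problem posed in \cite[Section 1.2]{M}. Here \emph{polynomial time} means a deterministic algorithm whose number of group and bit operations is polynomial in $\log|G|$ and the size of the input; see Section~\ref{sec:model}.

For comparison, Luks \cite{Luks15} finds the isomorphisms matching two composition series in time polynomial in $|G|$, and this is combined with totally ordered filters in \cite{BGLQW}. Qiao and Zhang have recently solved group isomorphism in time polynomial in $|G|$; see the account in \cite{ZWZ}. These bounds are exponential in $\log|G|$. Our algorithm descends through central extensions as in \cite{OB,ELGO} and solves orbit problems for unipotent groups as in \cite{Luks92,Sch}. The additional step is to show that $\beta$ determines flags which make the problem unipotent. We do not address the cost of finding $\beta$.

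For the first task, refinements over totally ordered monoids are constructed in \cite{W,M17}. For other monoids, \cite[Sections 4.1 and 7]{M} leaves open how to construct faithful, inertia-free filters, whether subgroups must be discarded, what happens to the Lie ring, and whether there is a best refinement. Our remaining results answer these questions.

\subsection{Detailed description of results}\label{sec:details}

The \emph{support} of $\phi$ is $I=\{s\in M\mid\phi_s\ne\partial\phi_s\}$. For each $s\in I$, choose a generating set $Y_s$ of $L_s(\phi)$ and a transversal $\tau_s:L_s(\phi)\to\phi_s$. We call $\bigcup_sY_s^{\tau_s}$ a \emph{system of representatives}. A homomorphism $\alpha:G\to H$ is a \emph{lift} of $\beta:L(\phi)\to L(\psi)$ if, for some transversals $\sigma_s:L_s(\psi)\to\psi_s$, it is induced by the assignment $y^{\tau_s}\mapsto y^{\beta\sigma_s}$ for $y\in Y_s$. This means that the representatives generate $G$ and $\alpha$ extends the assignment.

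We write $\Lat(\phi)$ for the closure of $\im(\phi)$ under intersections and products.

\begin{definition}[\cite{M}]\label{def:main}
A filter $\phi$ is \emph{finite} if $\im(\phi)$ is finite. Let $\mathfrak B_0=\{1\}$, and let $\mathfrak B_{i+1}$ consist of those $\phi_s$ for which $\partial\phi_s$ is a product of members of $\mathfrak B_i$. Then $\phi$ is \emph{inertia-free} if $\bigcup_i\mathfrak B_i=\im(\phi)$. It is \emph{faithful} if some $\X\subseteq G$ has these properties:
\begin{enumerate}
\item[$(a)$] each $N\in\Lat(\phi)$ is generated by $N\cap\X$;
\item[$(b)$] $N\mapsto N\cap\X$ embeds $\Lat(\phi)$ in the lattice of subsets of $\X$;
\item[$(c)$] each $x\in\X$ lies in $\phi_s\setminus\partial\phi_s$ for exactly one $s$.
\end{enumerate}
\end{definition}

By $(b)$, the lattice of a faithful filter is distributive \cite[Theorem 5.1]{M}. This turns out to be the only obstruction. We call a construction \emph{canonical} if it commutes with isomorphisms of groups. A canonical construction takes characteristic subgroups to characteristic filters; we make no claim about other homomorphisms.

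\begin{thmalpha}\label{thm:B}
For normal subgroups $N_1,\dots,N_m$ with product $G$, the following are equivalent.
\begin{enumerate}
\item[$(i)$] They generate a distributive lattice.
\item[$(ii)$] They lie in the image of a faithful filter.
\item[$(iii)$] There is a faithful, inertia-free $(\N^m,G)$-filter $\theta$ with $\theta_{e_i}=N_i$ for all $i$, and $\theta_s=1$ for all but finitely many $s$.
\end{enumerate}
The filter $\theta$ can be constructed canonically. For finite $p$-groups, one can test $(i)$ and construct $\theta$ in polynomial time.
\end{thmalpha}

The condition on the product is harmless, since $G$ can be added to the list. In particular, the image of a finite filter $\phi$ is contained in that of a faithful, inertia-free filter exactly when $\Lat(\phi)$ is distributive.

For an inertia-free filter, multiplying representatives gives a surjection $\pi:L(\phi)\to G$, defined in \eqref{eq:pi}. Maglione obtains a bijection when $\phi$ is faithful \cite[Theorem C]{M}, but only a surjection from his refinement \cite[Theorem B]{M}. We prove the converse of the first result and obtain a bijection in the second, with no hypothesis on the subgroups. Recall that $N$ \emph{covers} a factor $C/C'$ if $C=C'(C\cap N)$, and \emph{avoids} it if $C\cap N\le C'$.

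\begin{thmalpha}\label{thm:C}
\begin{enumerate}
\item[$(i)$] An inertia-free filter $\phi$ is faithful if, and only if, $\pi$ is injective. For finite $G$ this is equivalent to $|L(\phi)|=|G|$.
\item[$(ii)$] Any normal subgroups $N_1,\dots,N_m$ of $G$ lie in the image of a canonical, finite, spanning $(\N^{m+1},G)$-filter $\theta$ whose nonzero layers are the factors of a central series of $G$, each occurring once. Every $N_i$ covers or avoids every layer, and $L(\theta)$ is nonabelian if $G$ is.
\end{enumerate}
\end{thmalpha}

In $(ii)$, representatives of polycyclic generating sequences of the layers form such a sequence for $G$. So $L(\theta)$ is in bijection with $G$, and Theorem~\ref{thm:A} applies. This filter need not be inertia-free.

For vector spaces, the question of when a multifiltration has a graded space of the right dimension is studied by Burgos Gil and Mallick \cite{BM}, following Klyachko \cite{K}. Distributivity is used for a similar purpose in \cite{Win}. Theorem~\ref{thm:C}$(i)$ and Proposition~\ref{prop:box} are analogues for groups. In Theorem~\ref{thm:B} the indexing is not given and has to be made compatible with commutators.

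It remains to describe the bracket. Let $D$ be a finite distributive lattice of normal subgroups containing $1$ and $G$, and let $P$ be its set of join-irreducible members. Each $J\in P$ has a unique lower cover $J_*$. We call $D$ a \emph{central lattice} if $[J,G]\le J_*$ for all $J\in P$. Write $X\circ Y$ for the least member of $D$ containing $[X,Y]$. A pair $\{J,K\}$ from $P$, with $J=K$ allowed, is \emph{visible} if $Q=J\circ K$ lies in $P$ and $[J_*,K][J,K_*]\le Q_*$. Commutation then induces a nonzero biadditive map $J/J_*\times K/K_*\to Q/Q_*$.

If $\theta$ is faithful and inertia-free, then $\Lat(\theta)$ is a central lattice and $L(\theta)=\bigoplus_{J\in P}J/J_*$ (Proposition~\ref{prop:structure}). Let $R(\theta)$ be the set of pairs $\{J,K\}$ whose layers have nonzero bracket. \emph{Coherence}, given in Definition~\ref{def:coherent}, is a condition on a set of visible pairs that involves only $D$ and $\circ$.

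\begin{thmalpha}\label{thm:D}
Let $D$ be a central lattice. The sets $R(\theta)$, for faithful, inertia-free filters $\theta$ with $\Lat(\theta)=D$, are exactly the coherent sets of visible pairs, and $R(\theta)$ determines the bracket of $L(\theta)$. Every set of at most one visible pair is coherent. If $D$ has a member $Z$ with $G'\le Z\le Z(G)$, then every set of visible pairs is coherent.
\end{thmalpha}

In the last case one filter keeps every bracket that can be kept. We show by examples that this fails in class $3$, that an abelian Lie ring can be unavoidable, and that no fixed monoid can replace $\N^m$ in Theorem~\ref{thm:B}, even for subgroups taken from an $(\N^2,G)$-filter.

\subsection{Overview}

Section~\ref{sec:prelim} collects facts on lattices and computation. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:spanning} and~\ref{sec:lifts}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:faithful}, and Theorem~\ref{thm:D} in Section~\ref{sec:Lie}. The examples are in Section~\ref{sec:examples}.

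\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Maps act on the right, and an empty product of subgroups is $1$. The standard generators of $\N^m$ are $e_1,\dots,e_m$, and $\N^m$ is ordered coordinatewise. In \cite{M} the monoid carries a pre-order. A filter for any such pre-order is a filter in our sense, and our filters are those for the algebraic pre-order. Neither $L(\phi)$ nor Definition~\ref{def:main} depends on this choice.

The axioms give $\phi_0=G$ and
\begin{equation}\label{eq:boundary}
[\partial\phi_s,\phi_t]\le\partial\phi_{s+t},\qquad[\phi_s,G]\le\partial\phi_s .
\end{equation}
A finite filter takes the value $1$, at the sum of a finite set of indices representing all its values. Ascending chains of subgroups of $G$ terminate, and maximal subgroups are normal of prime index.

\subsection{Distributive lattices}

In a finite distributive lattice of normal subgroups containing $1$, every member is a product of join-irreducibles, and a join-irreducible $J$ is \emph{prime}: if $J\le XY$, then $J\le X$ or $J\le Y$. We use the following form of Birkhoff's representation theorem \cite{B}. For a finite set $P$ of normal subgroups and $J\in P$, put
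\[
J_*=\prod\{K\in P\mid K<J\},\qquad J^\dagger=\prod\{K\in P\mid K\not\ge J\}.
\]

\begin{lem}\label{lem:Birkhoff}
The products of members of $P$ form a distributive sublattice of the normal subgroups of $G$, with $P$ as its set of join-irreducibles, if, and only if, $J\cap J^\dagger=J_*\ne J$ for all $J\in P$.
\end{lem}

\begin{proof}
The condition is necessary because $J$ is prime. Assume it, and write $G_A$ for the product of a down-set $A$ of $P$. We prove $G_A\cap G_B=G_{A\cap B}$ by induction on $|A\setminus B|$. If $J$ is maximal in $A\setminus B$, then it is maximal in $A$, and both $G_B$ and $G_{A\setminus\{J\}}$ lie in $J^\dagger$. By the modular law,
\[
G_A\cap J^\dagger=G_{A\setminus\{J\}}(J\cap J^\dagger)=G_{A\setminus\{J\}} .
\]
So $G_A\cap G_B=G_{A\setminus\{J\}}\cap G_B$, which completes the induction. Also $J\not\le G_B$ whenever $J\notin B$. Hence $A\mapsto G_A$ is a lattice embedding.
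\end{proof}

\begin{lem}\label{lem:central}
Every finite distributive lattice of normal subgroups containing $1$ and $G$ lies in a canonical central lattice.
\end{lem}

\begin{proof}
For each join-irreducible $J$, put $J^{(0)}=J$ and $J^{(k+1)}=J_*[J^{(k)},G]$. By nilpotency this series descends strictly until it reaches $J_*$. Let $P'$ consist of all the terms $J^{(k)}\neq J_*$. Fix $X=J^{(k)}\in P'$, and form $X_*$ and $X^\dagger$ with respect to $P'$. If $K>J$, then $K^{(l)}\ge K_*\ge X$. Hence $X^\dagger\le J^{(k+1)}J^\dagger$. Since $J^{(k+1)}$ is a product of members of $P'$ smaller than $X$,
\[
J^{(k+1)}\le X_*\le X\cap X^\dagger\le J^{(k+1)}(X\cap J^\dagger)=J^{(k+1)} .
\]
So Lemma~\ref{lem:Birkhoff} applies to $P'$, and $[X,G]\le X_*$.
\end{proof}

In a central lattice, $\circ$ is commutative and distributes over products. Moreover $X\circ Y\le X\cap Y$, and $J\circ G\le J_*$ for $J\in P$.

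\subsection{Computing with $p$-groups}\label{sec:model}

Finite $p$-groups are given by consistent power-commutator presentations, subgroups by generators, and homomorphisms by images of generators. Multiplying or inverting normal words counts as one group operation. Sifting and linear algebra then give membership, quotients, and products, intersections and commutators of normal subgroups in polynomial time; see \cite[Chapter 8]{HEO}. Powers are computed by repeated squaring.

The input in Theorem~\ref{thm:A}$(iii)$ lists the distinct pairs $(\phi_s,\psi_s)$ and, for each $s\in I$, the two layers and the map between them. The set $I$ is finite by Lemma~\ref{lem:Dickson}.

\section{Spanning filters}\label{sec:spanning}

We first show that inertia-free filters are finite.

\begin{lem}\label{lem:Dickson}
For every subgroup $K$, only finitely many $s\in I$ have $\partial\phi_s=K$.
\end{lem}

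\begin{proof}
Otherwise Dickson's lemma gives two of them, $s$ and $t$, with $t=s+u$ and $u\ne0$. Then $\phi_t\le\partial\phi_s=\partial\phi_t$, contrary to $t\in I$.
\end{proof}

For filters assumed to be finite, the next criterion is essentially \cite[Proposition 4.4]{M}.

\begin{prop}\label{prop:inertia}
A filter $\phi$ is inertia-free if, and only if, it is finite and each $\phi_s$ is a product of subgroups $\phi_t$ with $t\in I$.
\end{prop}

\begin{proof}
Under either hypothesis $1\in\im(\phi)$, so the sets $\mathfrak B_i$ ascend. Suppose $\phi$ is inertia-free. A member of $\mathfrak B_{i+1}$ is either a product of members of $\mathfrak B_i$, or is $\phi_s$ with $s\in I$ and $\partial\phi_s$ such a product. By induction and Lemma~\ref{lem:Dickson}, every $\mathfrak B_i$ is finite and consists of products of the required kind. Each member of $\mathfrak B_{i+1}\setminus\mathfrak B_i$, for $i\ge1$, properly contains a member of $\mathfrak B_i\setminus\mathfrak B_{i-1}$. If $\im(\phi)$ were infinite, K\H{o}nig's lemma would give an infinite strictly ascending chain of subgroups, which is impossible.

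Conversely, if $t\in I$, then $\partial\phi_t$ is a product of subgroups $\phi_u<\phi_t$ with $u\in I$. By induction on inclusion, some $\mathfrak B_n$ contains every $\phi_t$ with $t\in I$. Every $\partial\phi_s$ is a product of these, so $\mathfrak B_{n+1}=\im(\phi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}$(i)$ and $(ii)$}

Given $\alpha$ and the $\tau_s$, the maps $\sigma_s=\hat\alpha^{-1}\tau_s\alpha$ are transversals with $y^{\tau_s\alpha}=y^{\hat\alpha\sigma_s}$. So for $(i)$ we must show that $\phi$ is spanning exactly when every system of representatives generates $G$.

If a system lies in a maximal subgroup $K$, then $\partial\phi_s\le K$ implies $\phi_s\le K$, so $\phi$ is not spanning. Conversely, suppose that the spanning condition fails at $K$. For each $s$, either $\phi_s\le K$ or $K\partial\phi_s=G$. In both cases $\phi_s=(\phi_s\cap K)\partial\phi_s$, so all transversals can be chosen inside $K$.

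For $(ii)$, finiteness is part of Proposition~\ref{prop:inertia}. Let $K$ be maximal. By that proposition there is $s\in I$ with $\phi_s\not\le K$; choose one with $\phi_s$ minimal. Then $\partial\phi_s$ is a product of smaller subgroups $\phi_t$ with $t\in I$, so $\partial\phi_s\le K$. \qed

\section{Computing lifts}\label{sec:lifts}

In this section $G$ and $H$ are finite $p$-groups, and a \emph{solution} is an isomorphism $\alpha$ with $\phi^\alpha=\psi$ and $\hat\alpha=\beta$. A \emph{central sequence} of $G$ is a sequence $g_1,\dots,g_n$ for which the subgroups $G_i=\langle g_i,\dots,g_n\rangle$ form a central series of $G$ with factors of order $p$. Given central sequences $(g_i)$ of $G$ and $(h_i)$ of $H$, an isomorphism $\alpha$ is \emph{unitriangular} if $g_i^\alpha\in h_iH_{i+1}$ for all $i$.

\begin{lem}\label{lem:flags}
If $\phi$ is spanning, then in polynomial time one can either show that there is no solution, or find central sequences for which every solution is unitriangular.
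\end{lem}

\begin{proof}
Use bars for images in the Frattini quotients $V$ of $G$ and $V'$ of $H$. The subspace
\[
\mathfrak n=\{e\in\End(V)\mid \overline{\phi_s}\,e\subseteq\overline{\partial\phi_s}\text{ for all }s\in I\}
\]
is closed under multiplication. Suppose it contains an idempotent $e\ne0$. Then $V(1-e)\subseteq\overline K$ for some maximal subgroup $K$. If $s\in I$ and $\partial\phi_s\le K$, then each $v\in\overline{\phi_s}$ satisfies $v=v(1-e)+ve\in\overline K$. This contradicts spanning. Every element of $\mathfrak n$ has an idempotent power, so $\mathfrak n$ is nil, and hence nilpotent.

Consider the linear maps $f:V\to V'$ with $\bar xf-\bar y\in\overline{\partial\psi_s}$ whenever $s\in I$, $x\in\phi_s$ and $y\in(x\,\partial\phi_s)^\beta$. It suffices to impose this on generators of $\phi_s$, so one such $f$, if any exists, is found by solving a linear system. The map $f_\alpha$ induced by a solution satisfies the system, and then $(f-f_\alpha)f_\alpha^{-1}\in\mathfrak n$. So if there is a solution, $f$ exists and is invertible, and $f_\alpha\in(1+\mathfrak n)f$ for every solution $\alpha$. Choose $x_1,\dots,x_d\in G$ giving a basis of $V$ adapted to $V>V\mathfrak n>V\mathfrak n^2>\cdots$, and $y_i\in H$ with $\bar y_i=\bar x_if$. Every $f_\alpha$ is unitriangular in these bases.

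We continue down the series $\lambda_1=G$, $\lambda_{k+1}=[\lambda_k,G]\lambda_k^p$. Suppose every solution is unitriangular with respect to a basis $u_1,\dots,u_l$ of $\lambda_k/\lambda_{k+1}$ and a basis $u'_1,\dots,u'_l$ of the corresponding factor of $H$. List $u_1^p,\dots,u_l^p$, followed by the $[u_j,x_i]$ in lexicographic order. This list spans $\lambda_{k+1}/\lambda_{k+2}$. Form the same list in $H$ from the $u_j'$ and $y_i$. On these factors commutation is bilinear, and the $p$th power map is linear modulo commutators. So a solution sends each entry to the corresponding entry plus a combination of later ones. In both lists, delete every entry in the span of the later entries. If the deleted positions differ, there is no solution. Otherwise we obtain bases in which every solution is unitriangular. Concatenating the bases gives the central sequences.
\end{proof}

We store a $p$-group $A$ of automorphisms as a \emph{polycyclic list} $a_1,\dots,a_k$. This is a generating sequence in which $\langle a_{i+1},\dots,a_k\rangle$ has index $1$ or $p$ in $\langle a_i,\dots,a_k\rangle$. The next lemma is the standard method for unipotent actions; compare \cite{Luks92,Sch}.

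\begin{lem}\label{lem:orbit}
Let $A$ act by automorphisms on a $p$-group $W$, with the action computable in polynomial time. Suppose a central sequence of $W$ is given whose subgroups $W_i$ are $A$-invariant. For $x,y\in W$, one can find in polynomial time a polycyclic list of length at most $k$ for $\Stab_A(x)$, and an $a\in A$ with $x^a=y$ if there is one.
\end{lem}

\begin{proof}
Suppose we have a list $b_1,\dots,b_l$ for the stabilizer $B$ of $xW_i$, and an $a$ with $x^a\equiv y$ modulo $W_i$. As $B$ acts trivially on $W_i/W_{i+1}\cong\F_p$, the map $\chi(b)=x^{-1}x^bW_{i+1}$ is a homomorphism $B\to\F_p$. We have $x^{ba}\equiv y$ modulo $W_{i+1}$ exactly when $\chi(b)=x^{-1}y^{a^{-1}}W_{i+1}$, which is a linear equation. The stabilizer of $xW_{i+1}$ is $\ker\chi$. If $\chi\ne0$, let $b_j$ be the last entry outside the kernel. Replacing $b_r$ by $b_rb_j^{-\chi(b_r)/\chi(b_j)}$ for $r<j$ and deleting $b_j$ gives a polycyclic list for $\ker\chi$.
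\end{proof}

\begin{lem}\label{lem:unitriangular}
Given central sequences of length $n$, one can decide in polynomial time whether a unitriangular isomorphism $G\to H$ exists. If so, one can compute them all as a coset $A\alpha_0$, with a polycyclic list of length at most $n^2$ for $A\le\Aut(G)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $\bar G=G/G_n$ and $\bar H=H/H_n$, and suppose their unitriangular isomorphisms form the coset $\bar A\bar\alpha_0$. Identify $G_n$ and $H_n$ with $\F_p$ by means of $g_n$ and $h_n$. Let $\xi\in\mathrm H^2(\bar G,\F_p)$ be the class of the extension $G$, and let $\eta$ be the pullback of the class of $H$ along $\bar\alpha_0$. The group $\bar A$ acts linearly by $\zeta^a=(a^{-1})^*\zeta$. The map $a\bar\alpha_0$ is induced by a unitriangular isomorphism $G\to H$ exactly when $\xi^a=\eta$.

These classes have short coordinates. Take a power-commutator presentation of $\bar G$, with $r\le n^2$ relators. In a central extension by $\F_p$, evaluate the relators on preimages of the generators. The resulting vector in $\F_p^r$ is well defined modulo the subspace $U$ spanned by the exponent-sum vectors of the generators. This gives the usual linear embedding $\mathrm H^2(\bar G,\F_p)\to\F_p^r/U$. The vector of $\xi^a$ is found by evaluating the relators in $G$ on preimages of the images of the generators under $a^{-1}$, and the vector of $\eta$ is found similarly in $H$.

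Starting from $\xi$, apply generators of $\bar A$ and retain each class that enlarges the span. This produces a basis, consisting of at most $r$ classes $\xi^a$, for the module $W$ generated by $\xi$. It also lets us compute the matrix of any element of $\bar A$ on $W$. If $\eta\notin W$, there is no isomorphism. Otherwise refine $W>[W,\bar A]>\cdots>0$ to a flag and apply Lemma~\ref{lem:orbit}. We obtain $\Stab_{\bar A}(\xi)$ and, if one exists, an $a$ with $\xi^a=\eta$.

To lift $a\bar\alpha_0$, adjust preimages in $H$ by powers of $h_n$ until the relators take the same values as in $G$. This is a linear system. Lift the list for $\Stab_{\bar A}(\xi)$ to automorphisms of $G$ in the same way. Finally append the automorphisms $x\mapsto xg_n^{\chi(xG_n)}$, for $\chi$ in a basis of $\Hom(\bar G,\F_p)$. This gives a polycyclic list for $A$ with fewer than $n$ new entries.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}$(iii)$}

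Lemmas~\ref{lem:flags} and~\ref{lem:unitriangular} give a coset $A\alpha_0$ of unitriangular isomorphisms containing all solutions. We shrink it by repeating one operation. Suppose every member of the current coset maps the normal subgroup $K$ onto $K'$. Then $A$ acts on $G/K$, preserving the image of the series $(G_i)$. For $\alpha=a\alpha_0$, the condition $x^\alpha\in yK'$ reads $(xK)^a=y^{\alpha_0^{-1}}K$, and Lemma~\ref{lem:orbit} imposes it.

First impose $N^\alpha=N'$ for each pair $(N,N')=(\phi_s,\psi_s)$, as follows. For $i=n,\dots,1$, assume that the coset maps $N\cap G_{i+1}$ onto $N'\cap H_{i+1}$. If $N\cap g_iG_{i+1}$ and $N'\cap h_iH_{i+1}$ are both empty, there is nothing to do. If just one is empty, there is no solution. Otherwise choose $x$ in the first and $y$ in the second. Then $(N\cap G_i)^\alpha=N'\cap H_i$ is equivalent to $x^\alpha\in y(N'\cap H_{i+1})$, which we impose.

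Now every member of the coset maps $\phi$ to $\psi$, and so maps $\partial\phi_s$ onto $\partial\psi_s$. It remains to impose $x^\alpha\in(x\,\partial\phi_s)^\beta$ for each $s\in I$ and each generator $x$ of $\phi_s$. \qed

\section{Faithful filters}\label{sec:faithful}

We begin by removing the set $\X$ from the definition of faithfulness.

\begin{lem}\label{lem:faithful}
A finite filter $\phi$ is faithful if, and only if, $\Lat(\phi)$ is distributive and, for each join-irreducible $J$, exactly one $s$ satisfies $J\le\phi_s$ and $J\not\le\partial\phi_s$.
\end{lem}

\begin{proof}
Let $\X$ be as in Definition~\ref{def:main}. By $(b)$, the lattice is distributive, and it is finite because it is finitely generated. By $(c)$, $1\notin\X$. By $(b)$ again, the least member $J(x)$ of the lattice containing $x\in\X$ is join-irreducible. By $(a)$, every join-irreducible $J$ contains some $x\in\X\setminus J_*$, and then $J=J(x)$. So $(c)$ is the stated condition.

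Conversely, let $\X=\bigcup_J(J\setminus J_*)$. An element of $J\setminus J_*$ lies in $N\in\Lat(\phi)$ exactly when $J\le N$. Since $J\setminus J_*$ generates $J$, and $J$ is prime, $(a)$--$(c)$ follow.
\end{proof}

\begin{prop}\label{prop:structure}
If $\phi$ is faithful and inertia-free, then $s\mapsto\phi_s$ is a bijection from $I$ to the set of join-irreducibles of $\Lat(\phi)$, and $\partial\phi_s=(\phi_s)_*$ for $s\in I$. In particular, $\Lat(\phi)$ is a central lattice.
\end{prop}

\begin{proof}
Let $J$ be join-irreducible, and let $s_J$ be its index from Lemma~\ref{lem:faithful}. Suppose $J\le\phi_t$. By Proposition~\ref{prop:inertia} and primeness, there is $u\in I$ with $J\le\phi_u\le\phi_t$; choose $\phi_u$ minimal. The same reasoning shows $J\not\le\partial\phi_u$, so $u=s_J$. Thus $\phi_{s_J}$ lies in every member of $\im(\phi)$ containing $J$. By distributivity, $J$ is a product of intersections of members of $\im(\phi)$, and hence is one such intersection. Therefore $J=\phi_{s_J}$.

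If $s\in I$, some join-irreducible $J\le\phi_s$ is not in $\partial\phi_s$. Any such $J$ has $s_J=s$, and so equals $\phi_s$. This gives the bijection and $\partial\phi_s=(\phi_s)_*$. Centrality follows from \eqref{eq:boundary}.
\end{proof}

We keep the notation $s_J$. For free monoids there is a simple test.

\begin{prop}\label{prop:box}
Let $\theta$ be an $(\N^m,G)$-filter with $\theta_s=1$ for all but finitely many $s$. Then $\theta$ is inertia-free. It is faithful if, and only if, $\Lat(\theta)$ is distributive and $\theta_s=\bigcap_i\theta_{s_ie_i}$ for all $s$.
\end{prop}

\begin{proof}
Either $s\in I$ or $\theta_s=\prod_i\theta_{s+e_i}$. So downward induction and Proposition~\ref{prop:inertia} show that $\theta$ is inertia-free. Assume that $\Lat(\theta)$ is distributive. For a join-irreducible $J$, the set $\{s\mid J\le\theta_s\}$ is a finite nonempty down-set. By primeness, its maximal elements are those of its elements $s$ with $J\not\le\partial\theta_s$. So $\theta$ is faithful exactly when each of these down-sets has the form $\{s\mid s\le w\}$. This says that $J\le\theta_s$ whenever $J\le\theta_{s_ie_i}$ for all $i$, which is the stated equality.
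\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Clearly $(iii)$ implies $(ii)$, and $(ii)$ implies $(i)$. Assume $(i)$. Adjoin $1$ to the lattice generated by the $N_i$, and enlarge it to a central lattice $D$ by Lemma~\ref{lem:central}. We take the lower central series of each $N_i$ within $D$:
\[
A^i_0=G,\qquad A^i_1=N_i,\qquad A^i_n=\prod_{0<j<n}A^i_j\circ A^i_{n-j}\quad(n\ge2).
\]
Then $[A^i_j,A^i_k]\le A^i_{j+k}$ for all $j,k\ge0$. The series descends. Indeed $A^i_2\le A^i_1$, and for $n\ge2$ each factor of $A^i_{n+1}$ has the form $A^i_j\circ A^i_k$ with $2\le k\le n$, so by induction lies in $A^i_j\circ A^i_{k-1}\le A^i_n$.

The series also reaches $1$. If $1\ne X\in D$, then $X\circ G\le\prod_{J\le X}J_*$, where $J$ runs through $P$. This product contains no maximal such $J$. So the series $Z_0=G$, $Z_{k+1}=Z_k\circ G$ has $Z_{|P|}=1$. By induction $A^i_n\le Z_k$ for $n\ge2^k$, since one of $j$ and $n-j$ is at least $n/2$.

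Now set
\[
\theta_s=A^1_{s_1}\cap\dots\cap A^m_{s_m}.
\]
This is a filter with $\theta_{e_i}=N_i$, trivial for all but finitely many $s$, and its lattice lies in $D$. By Proposition~\ref{prop:box} it is faithful and inertia-free. No choices were made, so it is canonical.

For the algorithm, represent a distributive lattice by its set $P$ of join-irreducibles, which has at most $\log_p|G|$ members. Start with $P=\{G\}$ and add the $N_i$ one at a time. To add $N$, form $P\cup\{J\cap N\mid J\in P\}$, and let $P'$ consist of the members that are not products of smaller members. If the enlarged lattice is distributive, all its members have the form $X(Y\cap N)$ with $X,Y$ in the old lattice, so $P'$ is its set of join-irreducibles. Hence it is distributive exactly when $P'$ passes the test of Lemma~\ref{lem:Birkhoff} and $N$ is a product of members of $P'$. This test, and the construction in Lemma~\ref{lem:central}, take polynomial time.

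Finally, for a join-irreducible $Q$ of $D$, let $w_i(Q)=\max\{n\mid Q\le A^i_n\}<2^{|P|}$. Then $\theta_s=\prod\{Q\mid s\le w(Q)\}$, so these weights describe $\theta$. Put $\epsilon_i(Q)=1$ if $Q\le N_i$, and $\epsilon_i(Q)=0$ otherwise. As $Q$ is prime and $\circ$ distributes over products,
\[
w_i(Q)=\max\bigl(\{\epsilon_i(Q)\}\cup\{w_i(J)+w_i(K)\mid J,K\in P,\ Q\le J\circ K\}\bigr).
\]
The condition $Q\le J\circ K$ is equivalent to $[J,K]\not\le Q^\dagger$, and it forces $Q<J$ and $Q<K$. So the weights can be computed from the top down in polynomial time. \qed

\medskip

If the algorithm starts with $G$ and skips each $N_i$ that fails the test, it always returns a faithful, inertia-free filter. The retained sublist is maximal among those that lie in a faithful filter.

\subsection{Proof of Theorem~\ref{thm:C}}

$(i)$ The support $I$ is finite by Lemma~\ref{lem:Dickson} and Proposition~\ref{prop:inertia}. Call an ordering $s_1,\dots,s_n$ of $I$ \emph{admissible} if $\phi_{s_j}<\phi_{s_k}$ implies $j<k$. For such an ordering and any transversals $\tau_k:L_{s_k}(\phi)\to\phi_{s_k}$, define
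\begin{equation}\label{eq:pi}
\pi:\ y_1+\dots+y_n\longmapsto y_n^{\tau_n}\cdots y_1^{\tau_1}\qquad(y_k\in L_{s_k}(\phi)).
\end{equation}
Let $F_k=\phi_{s_1}\cdots\phi_{s_k}$. Proposition~\ref{prop:inertia} gives $F_n=G$ and $\partial\phi_{s_k}\le F_{k-1}$. So there are natural epimorphisms $\rho_k:L_{s_k}(\phi)\to F_k/F_{k-1}$. By induction along the $F_k$, the map $\pi$ is surjective, and it is injective exactly when every $\rho_k$ is. The assertion about orders follows from surjectivity.

If $\phi$ is faithful, then by Proposition~\ref{prop:structure}, $\phi_{s_k}$ is prime and lies in no earlier $\phi_{s_j}$. Thus $\phi_{s_k}\cap F_{k-1}\le(\phi_{s_k})_*=\partial\phi_{s_k}$, and $\rho_k$ is injective.

Conversely, suppose all $\rho_k$ are injective. Then the same holds for every admissible ordering. Indeed, any two are linked by swaps of adjacent entries that preserve admissibility. If $s_k$ and $s_{k+1}$ can be swapped, then in either order their two maps are injective exactly when the homomorphism $L_{s_k}(\phi)\oplus L_{s_{k+1}}(\phi)\to G/F_{k-1}$ is injective.

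Given $s\in I$, choose an admissible ordering in which the predecessors of $s$ are the $t\ne s$ such that $\phi_t$ does not properly contain $\phi_s$. The product of these $\phi_t$ meets $\phi_s$ in $\partial\phi_s$. It follows that the subgroups $\phi_s$, for $s\in I$, are distinct. If $P$ is the set of these subgroups and $J=\phi_s$, then
\[
\partial\phi_s\le J_*\le J\cap J^\dagger=\partial\phi_s .
\]
By Lemma~\ref{lem:Birkhoff}, $\Lat(\phi)$ is distributive with join-irreducibles $P$. For $J,K\in P$, we have $J\le K$ and $J\not\le K_*$ only when $J=K$. So $\phi$ is faithful by Lemma~\ref{lem:faithful}.

\smallskip
$(ii)$ We first build a totally ordered filter, in the spirit of \cite{W,M17}. Start with the series $G>1$. For $i=1,\dots,m$ in turn, insert $C'(C\cap N_i)$ in each factor $C/C'$. Then $N_i$ covers or avoids every factor, and this persists under refinement. Next insert the subgroups $C'[C,G,\dots,G]$ in each factor. Removing repetitions leaves a central series $G=C_1>\dots>C_{r+1}=1$. Put $w_0=r-1$ and, for $1\le k\le r$,
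\[
w_k=\max\bigl(\{w_{k-1}+1\}\cup\{w_i+w_j\mid[C_i,C_j]\not\le C_{k+1}\}\bigr).
\]
The pairs occurring here have $i,j<k$, because the series is central. Let $\kappa_n=\prod\{C_k\mid w_k\ge n\}$. If $[C_i,C_j]$ lies in $C_k$ but not in $C_{k+1}$, then $w_k\ge w_i+w_j$. So $\kappa$ is an $(\N,G)$-filter with $\kappa_1=G$, whose nonzero layers are the $C_k/C_{k+1}$.

Suppose $G'\ne1$, and let $k$ be largest with $G'\le C_k$. Then $w_l=r+l-1$ for $l<k$, so $w_{k-1}+1<2r$. Hence $w_k=w_i+w_j$ for some pair with $[C_i,C_j]\not\le C_{k+1}$, and $L(\kappa)$ is nonabelian.

For $n\in\N$ and $0\ne u\in\N^m$, define
\[
\theta_{(n,0)}=\kappa_n,\qquad\theta_{(n,u)}=\kappa_{n+1}\cap\bigcap_{u_i>0}N_i .
\]
Since the $N_i$ are normal, $\theta$ is a finite filter, and $\theta_{(0,e_i)}=N_i$. We have $\partial\theta_{(n,0)}=\kappa_{n+1}$. The other layers vanish because $\theta_{(n,2u)}=\theta_{(n,u)}$. So $L(\theta)=L(\kappa)$. For a maximal subgroup $K$, the last $C_k$ not contained in $K$ shows that $\theta$ is spanning. \qed

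\section{Lie rings of faithful filters}\label{sec:Lie}

Fix a central lattice $D$ and a set $R$ of visible pairs. Let $M_R$ be the commutative monoid with generators $[J]$, for $J\in P$, and relations $[J]+[K]=[J\circ K]$, for $\{J,K\}\in R$. No nonempty sum of generators is zero.

A \emph{tree} is a finite rooted binary tree whose leaves are labelled by members of $P$, each leaf being either plain or starred. Its \emph{degree} is the sum in $M_R$ of the $[J]$ over its labels. Its \emph{value} is defined recursively. A leaf labelled $J$ has value $J$ if plain and $J_*$ if starred, and a tree $(T_1,T_2)$ has value $v(T_1)\circ v(T_2)$. A tree is \emph{live} if it is a plain leaf, or is $(T_1,T_2)$ with $T_1,T_2$ live and $\{v(T_1),v(T_2)\}\in R$. Otherwise it is \emph{dead}. A live tree has $v(T)\in P$ and $\deg T=[v(T)]$.

\begin{definition}\label{def:coherent}
The set $R$ is \emph{coherent} if, whenever $\deg T=[Q]+u$ with $Q\in P$ and $u\in M_R$, either $v(T)\le Q_*$, or $T$ is live with $v(T)=Q$ and $u=0$.
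\end{definition}

By centrality, for $J\in P$,
\begin{equation}\label{eq:subtree}
\text{if a proper subtree of $T$ has value in $J$, then }v(T)\le J_* .
\end{equation}
Trees of height at least $|P|$ have value $1$, so only finitely many trees matter.

\subsection{Proof of Theorem~\ref{thm:D}}

\emph{Necessity.} Let $\theta$ be a faithful, inertia-free $(M,G)$-filter with lattice $D$, and put $R=R(\theta)$. If $\{J,K\}\in R$, then $s_J+s_K=s_Q$ for some $Q\in P$, and $[J,K]$ lies in $Q$ but not in $Q_*$. So $J\circ K=Q$, and the pair is visible by \eqref{eq:boundary}. The bracket of the two layers is the commutator map into $Q/Q_*$, so $R$ determines the bracket.

It follows that $[J]\mapsto s_J$ defines a homomorphism $h:M_R\to M$, and $h(u)\neq0$ for $u\ne0$. By induction, $v(T)\le\theta_{h(\deg T)}$ for every tree, and $v(T)\le\partial\theta_{h(\deg T)}$ if $T$ is dead. For the second assertion, use \eqref{eq:boundary} when a branch is dead, and the vanishing of the bracket when both branches are live. Now let $\deg T=[Q]+u$. If $u\ne0$ or $T$ is dead, then $v(T)\le\partial\theta_{s_Q}=Q_*$. Otherwise $s_{v(T)}=s_Q$, so $v(T)=Q$. Thus $R$ is coherent.

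\smallskip
\emph{Sufficiency.} Let $R$ be coherent. For $s\in M_R$, let $a_s$ be the product of the $v(T)$ over all $T$ and $u$ with $\deg T=s+u$. Let $b_s$ be the product over those for which $u\ne0$ or $T$ is dead. Both lie in $D$, and $b_0=G$. Joining two trees at a new root gives the first two of the inclusions
\[
[a_s,a_t]\le a_{s+t},\qquad[b_s,a_t]\le b_{s+t},\qquad a_{s+u}\le b_s\le a_s\quad(u\ne0),
\]
and the last is immediate. Coherence and the two leaves labelled $Q$ give $a_{[Q]}=Q$ and $b_{[Q]}=Q_*$. If $a_s\ne b_s$, some live tree has degree $s$, so $s=[Q]$ for some $Q$.

Let $E$ be the semigroup $(D,\cap)$ with a new identity $0$ adjoined. On $M_R\times E$, define
\[
\theta_{(s,0)}=a_s,\qquad\theta_{(s,X)}=b_s\cap X\quad(X\in D).
\]
The inclusions above show that $\theta$ is a filter. Its image is $D$, since $\theta_{(0,X)}=X$. We have $\partial\theta_{(s,0)}=b_s$, and the layer at $(s,X)$ vanishes because $(s,X)+(0,G)=(s,X)$. So the nonzero layers are the $Q/Q_*$, each occurring once. By Proposition~\ref{prop:inertia} and Lemma~\ref{lem:faithful}, $\theta$ is inertia-free and faithful. If $\{J,K\}\in R$, then $[J]+[K]=[J\circ K]$ and the bracket is nonzero. If not, the tree with plain leaves $J$ and $K$ is dead, so $[J,K]\le b_{[J]+[K]}$ and the bracket is zero. Hence $R(\theta)=R$.

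\smallskip
\emph{At most one pair.} Let $R$ be empty or consist of one pair $\{J,K\}$. Then $M_R$ is free, because its only possible relation eliminates the generator $[J\circ K]$. Suppose $\deg T=[Q]+u$. If $T$ has a leaf labelled $Q$, then $v(T)\le Q_*$ by \eqref{eq:subtree}, unless $T$ is that leaf and it is plain, in which case $u=0$.

If there is no such leaf, two cases remain. In the first, $Q\in\{J,K\}$ and $T$ has a leaf labelled $J\circ K$. Then $v(T)\le J\circ K\le Q_*$. In the second, $Q=J\circ K$ and $T$ has distinct leaves labelled $J$ and $K$. Let $S$ be the smallest subtree containing both. Unless $S$ consists of just these two leaves, both plain, $v(T)\le v(S)\le(J_*\circ K)(J\circ K_*)\le Q_*$. If it does, then either $T=S$ is live with value $Q$ and $u=0$, or $v(T)\le Q_*$ by \eqref{eq:subtree}.

\smallskip
\emph{Class two.} Suppose $Z\in D$ and $G'\le Z\le Z(G)$. Give $[J]$ weight $2$ if $J\le Z$, and weight $1$ otherwise. Each relation equates a sum of two generators of weight $1$ with a generator of weight $2$. A tree with nontrivial value is a leaf, or has just two leaves, both of weight $1$. Let $T$ be such a tree, with $\deg T=[Q]+u$.

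If $u=0$, then $T$ is a leaf labelled $Q$, or its labels form a pair $\{J,K\}\in R$ with $J\circ K=Q$. It is live with value $Q$ if it has no star, and $v(T)\le Q_*$ otherwise. If $u\ne0$, then $u=[Q']$ has weight $1$. Either the labels of $T$ are $Q$ and $Q'$, or $\{Q,Q'\}\in R$ and $\deg T=[Q\circ Q']$. In both cases $v(T)\le Q\circ Q'\le Q_*$. \qed

\section{Examples}\label{sec:examples}

The first example shows that Theorem~\ref{thm:B} can recover a familiar Lie ring. The others show its limits.

\begin{ex}
Let $G$ be the group of upper unitriangular $n\times n$ integer matrices. For $1\le i<n$, let $N_i$ be the abelian normal subgroup supported on the positions $(a,b)$ with $a\le i<b$. With $1$, these generate a central lattice whose join-irreducibles are the $N_a\cap N_{b-1}$, for $a<b$. As $N_i\circ N_i=1$, the construction places the entry $(a,b)$ in degree $e_a+\dots+e_{b-1}$. So $L(\theta)$ is the Lie ring of strictly upper triangular matrices with its root grading.
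\end{ex}

\begin{ex}
Let $G$ be the direct product of a dihedral group of order $8$, with center $\langle z\rangle$, and a cyclic group $\langle c\rangle$ of order $4$. Since $G'=\langle z\rangle$ and $Z(G)^2=\langle c^2\rangle$, the three subgroups $G'$, $Q_1=\langle c^2\rangle$ and $Q_2=\langle zc^2\rangle$ are characteristic. They do not generate a distributive lattice, so every faithful filter omits one of them.

By Theorem~\ref{thm:B}, some faithful, inertia-free filter contains $Q_1$ and $Q_2$. Let $\theta$ be any such filter. Its lattice omits $G'$, so the least member containing $G'$ is $Q_1Q_2$, which is not join-irreducible. As $|G'|=2$, there are no visible pairs. Therefore $L(\theta)$ is abelian, although $G$ is not.
\end{ex}

\begin{ex}
Let $G$ be free nilpotent of class $3$ on $a,b,c$. Put $A=\langle a\rangle G'$, $B=\langle b\rangle G'$, $C=\langle c\rangle G'$, $U=\langle[a,b]\rangle\gamma_3(G)$ and $Q=\langle[a,b,c]\rangle$. These five subgroups, together with $G'$ and $\gamma_3(G)$, are the join-irreducibles of a central lattice $D$. The pairs $\{A,B\}$ and $\{U,C\}$ are visible, with $A\circ B=U$ and $U\circ C=Q$. By Theorem~\ref{thm:D}, each bracket survives in some faithful, inertia-free filter with lattice $D$. If both survived in one filter, then $s_B+s_C+s_A=s_Q$, so $[b,c,a]\in Q$. This is false. Hence no filter with lattice $D$ is best in the sense of keeping every bracket that can be kept.
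\end{ex}

Finally, one might hope for a monoid $M'$, depending only on $M$, over which all finite filters on $M$ with distributive lattice have faithful, inertia-free refinements. This fails for $M=\N^2$.

\begin{prop}
For every $r\ge1$ there are a finite group $G$ of class $2$ and an inertia-free $(\N^2,G)$-filter $\phi$ with distributive lattice, such that no faithful, inertia-free filter over a monoid with $r$ generators has image containing $\im(\phi)$.
\end{prop}

\begin{proof}
Let $m=r+1$ and let $n$ be large. For each tuple $t=(t_1<\dots<t_m)$ from $\{1,\dots,n\}$, let $S_t\subseteq\N^2$ be the down-set whose maximal elements are the \emph{corners} $(3^{t_j},3^{t_{m+1-j}})$, for $1\le j\le m$. Let $G$ be free of class $2$ and odd prime exponent on generators $x_t$. Define $\phi_s$ to be generated by the $x_t$ with $s\in S_t$ and the $[x_t,x_u]$ with $s\in S_t+S_u$. Sums of down-sets are down-sets, so $\phi$ is a filter. It is inertia-free by Proposition~\ref{prop:box}. Each member of its lattice consists of the normal words in a subset of the generators and basic commutators, so the lattice is distributive.

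Suppose $\theta$ is a filter of the excluded kind, and let $J_t=\bigcap_{s\in S_t}\phi_s$. By Proposition~\ref{prop:structure}, $J_t$ is a product of values of $\theta$. Since $x_t\in J_t$, there is a value $\theta_{s(t)}\le J_t$ containing an element $y_t$ whose normal word involves $x_t$. Choose $w(t)\in\N^r$ expressing $s(t)$ in the generators of the monoid.

The word $y_t$ involves $x_u$ only if $S_t\subseteq S_u$. For $u\ne v$, the sets $S_u$ and $S_v$ cannot contain each other, so $[y_u,y_v]$ involves $[x_u,x_v]$. If $w(t)\le w(u)+w(v)$, then $[y_u,y_v]\in\theta_{s(t)}\le J_t$, and hence $S_t\subseteq S_u+S_v$.

Call a triple $(t,u,v)$ of distinct tuples \emph{separated} if $v_m<t_1$, $u_i<t_{i+1}$ for all $i<m$, and $u_j<t_j$ for some $j$. In that case the $j$th corner of $S_t$ is not in $S_u+S_v$. Indeed, the sum of the $i$th corner of $S_u$ and any corner of $S_v$ falls short of it in the first coordinate if $i\le j$, and in the second if $i>j$. Consequently,
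\begin{equation}\label{eq:separated}
\text{for each separated triple, some $c$ has }w_c(u)<w_c(t)\text{ and }w_c(v)<w_c(t).
\end{equation}

By Ramsey's theorem, for large $n$ there is a set of $3m$ integers on which the truth of $w_c(u)<w_c(t)$ depends only on $c$ and the relative order of the entries of $u$ and $t$. Use these order patterns to define relations $u<_ct$ on increasing $m$-tuples of rationals. Any three tuples can be copied into our set of $3m$ integers. So each $<_c$ is irreflexive and transitive, and \eqref{eq:separated} holds for these relations.

Let $t=(1,2,\dots,m)$, $\mathbf1=(1,\dots,1)$ and $\delta_j=\frac18\mathbf1-\frac3{16}e_j$. Each triple $(t,\,t+\delta_j,\,t-m\mathbf1)$ is separated. As $m>r$, two indices $j\ne k$ share the same $c$. Then $t-m\mathbf1<_ct$, and comparing order patterns gives
\[
t+\delta_j+\delta_k<_ct+\delta_j<_ct .
\]
All entries of $\delta_j+\delta_k$ lie strictly between $0$ and $1$. Hence $u+\frac12\mathbf1<_cu$ for every $u\in t+\mathbb Q\mathbf1$. Applying this $2m$ times gives $t<_ct-m\mathbf1$, a contradiction.
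\end{proof}

\end{document}
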